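# Stopping the Robins–Zelikovsky algorithm at a random price

Claude

*Autonomous unpublished manuscript*

**Abstract.** Könemann, Pritchard and Tan bounded the approximation ratio of the Robins–Zelikovsky Steiner tree algorithm on $b$-quasi-bipartite graphs. We give a short, self-contained proof of their theorem. Stop the algorithm when its greedy ratio first exceeds a uniformly random threshold. The expected dual value at that moment pays for the final tree, and it can be bounded one full component at a time. The same proof improves the ratio for every $b\notin\{1,4\}$ and works relative to the partition LP.

## 1. Results and earlier work

In the Steiner tree problem we are given a connected graph $G$ with edge costs $c\ge 0$ and a set $R$ of *terminals*, and we seek a cheapest tree containing $R$. The other vertices are *Steiner vertices*. The graph is *$b$-quasi-bipartite* if each connected component of $G\setminus R$ has at most $b$ vertices.

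A *full component* is a tree whose leaves are terminals and whose inner vertices are Steiner vertices. Fix $r\ge2$. Let $\mathrm{opt}_r$ be the least total cost of a family of full components, each with at most $r$ terminals, that together connect $R$. Let $\mathrm{alg}$ be the cost of the tree returned by the Robins–Zelikovsky algorithm, as formulated in [KPT] and recalled in Section 2.

**Theorem 1** (Könemann, Pritchard and Tan [KPT, Theorem 1]). *On $b$-quasi-bipartite graphs,*

$$
\mathrm{alg}\le \mathrm{opt}_r\cdot
\begin{cases}
1.279 & b=1,\\
1+1/e & b\in\{2,3,4\},\\
1+\frac12\ln\left(3-\frac2b\right) & b\ge5.
\end{cases}
$$

### Earlier proofs

Robins and Zelikovsky [RZ] proved the case $b=1$ and the bound $1+\frac12\ln3$ for general graphs. The proof of Theorem 1 in [KPT] follows the analysis of Gröpl, Hougardy, Nierhoff and Prömel [GHNP]:

1. It proves that a potential is monotone and satisfies a submodularity property, the Contraction Lemma.
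2. It uses these properties to compare each greedy step with the whole optimal tree.
3. It sums the steps in two regimes, according to whether the potential exceeds $\mathrm{opt}_r$.
4. It maximizes over the loss of the optimal tree, with a separate lemma for $b\in\{3,4\}$.

Byrka, Grandoni, Rothvoß and Sanità [BGRS] built on [RZ] to bound the integrality gap of the hypergraphic LP by $1+\frac12\ln3$. Chakrabarty, Könemann and Pritchard [CKP2] gave a short proof of that bound and of its analogue for $b=1$. Their proof analyzes a different, randomized LP-rounding algorithm, so it does not give Theorem 1.

Other algorithms achieve ratio $\ln 4+\varepsilon$ in general and $73/60$ for $b=1$ [BGRS, GORZ, TZ]. Our subject is the guarantee of this particular algorithm.

### What is new

The main contribution is the proof in Section 3, which assumes only textbook facts about minimum spanning trees.

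- One averaging argument (Lemma 2) replaces steps 1–3. It needs no Contraction Lemma or recurrence, and it never mentions an optimal tree.
- The required facts about spanning trees all follow from one identity (Lemma 1).
- One inequality between loss and diameter (Lemma 3) covers every $b$. It implies both of the corresponding inequalities in [KPT].

Substituting different numbers at the end gives a stronger statement. Here $\mathrm{lp}_r\le\mathrm{opt}_r$ is the value of the partition LP of [KPT], defined in Section 4.

**Theorem 2.** *On $b$-quasi-bipartite graphs, $\mathrm{alg}\le\rho_b\cdot\mathrm{lp}_r$, with $\rho_b$ as follows.*

| $b$ | 1 | 2 | 3 | 4 | 5 | 6 | $\ge7$ |
|---|---|---|---|---|---|---|---|
| $\rho_b$ | 1.279 | 1.315 | 1.330 | $1+1/e$ | 1.399 | 1.424 | $1+\frac12\ln(3-\frac4b)$ |
| Theorem 1 | 1.279 | 1.367… | 1.367… | $1+1/e$ | 1.477… | 1.490… | $1+\frac12\ln(3-\frac2b)$ |

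### Borrowed ideas

The saving from contracting terminals goes back to Zelikovsky [Z]. The loss, and the fact that it is at most half the cost, are due to Karpinski and Zelikovsky [KZ]. Kruskal's integral formula and the tree walk in Lemma 1 are standard, and versions of that lemma's conclusions appear in [KPT]. Inequality (3) is a form of the Bridge Lemma of [BGRS]. All of these facts are proved below.

Combining dual solutions along a greedy run is the classical method of dual fitting [W]. It has been applied to other Steiner tree algorithms in [CKP1, PT].

## 2. The algorithm

We use the preprocessing of [KPT, §2.3]. Join each terminal to every other vertex, and join any two Steiner vertices in the same connected component of $G\setminus R$, using shortest-path costs. This preserves $b$-quasi-bipartiteness and lets us bypass Steiner vertices of degree two. For each set of at most $r$ terminals that has a full component, take a cheapest one and give it private copies of its Steiner vertices.

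The resulting family $\mathcal K$ has the following properties.

- Distinct members share only terminals.
- Each member has at most $b$ Steiner vertices, all of degree at least three.
- For all distinct terminals $u,v$, the edge $uv$ is a member, and its cost is the shortest-path distance.
- Some subfamily $\mathcal K^*$ connects $R$ and has total cost $\mathrm{opt}_r$.

Write $\mathrm{mst}(F)$ for the cost of a minimum spanning tree of $F$, and $F/X$ for the graph obtained by identifying the vertices in $X$. For a tree $K$ with terminal set $R_K$, the *loss*

$$\ell(K)=\mathrm{mst}(K/R_K)$$

is the least cost of a set of edges of $K$ that joins each Steiner vertex to a terminal. The *diameter* $D(K)$ is the largest cost of a path in $K$.

Throughout, $H$ is a union of members of $\mathcal K$ that includes all edges between terminals. The *clusters at time $t$* are the connected components of $H$ after deleting the edges of cost greater than $t$. For nonempty $X\subseteq R$, let $n_t(X)$ be the number of clusters that meet $X$, and define the *saving*

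$$s_H(X)=\int_0^\infty \bigl(n_t(X)-1\bigr)\,dt .$$

Write $s_H(K)$ for $s_H(R_K)$. Call $K\in\mathcal K$ *violated* if $s_H(K)>c(K)$. The *price* of a violated $K$ is

$$f_H(K)=\frac{\ell(K)}{\Delta_H(K)},\qquad\text{where}\quad \Delta_H(K)=s_H(R)-s_{H\cup K}(R).$$

> **Algorithm.** Start with $H=G[R]$. While some member of $\mathcal K$ is violated, add one of least price to $H$. Return a minimum spanning tree of $H$.

This is Algorithm 1 of [KPT] with their selection function. Indeed, their dual variable $y_\pi$ is the length of time for which the clusters form the partition $\pi$. So $s_H(K)$ is their $\sum_\pi \mathtt{rc}^\pi_K\,y_\pi$, and $s_H(R)$ is their dual value $\overline{\mathtt{mst}}$. Ties may be broken arbitrarily.

## 3. Proof of Theorem 1

### Savings

**Lemma 1.** *For every $H$ as above:*

*(a) $\mathrm{mst}(H)=s_H(R)+\sum_{K\in\mathcal K,\,K\subseteq H}\ell(K)$.*

*(b) If $K$ is violated, then $K\not\subseteq H$ and $s_H(K)\le c(K)-\ell(K)+\Delta_H(K)$.*

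*(c) Every $K\in\mathcal K$ satisfies $s_H(K)\le 2c(K)-D(K)$.*

*Proof.* In Kruskal's tree, the number of edges of cost greater than $t$ is the number of clusters at time $t$ minus one. Integrating this number over $t$ gives the cost of the tree. Identifying $X$ lowers the number of clusters by $n_t(X)-1$, so

$$s_H(X)=\mathrm{mst}(H)-\mathrm{mst}(H/X).\tag{1}$$

Taking $X=R$ gives (a), since $H/R$ consists of the graphs $K/R_K$ glued at one vertex.

Let $F$ be any connected graph containing $R_K$. The edges of $F$, together with a spanning tree of $H/R_K$, connect $H\cup F$. So (1) gives

$$s_H(K)\le c(F)+\mathrm{mst}(H)-\mathrm{mst}(H\cup F).\tag{2}$$

For (b), take $F=K$. If $K\subseteq H$, then (2) says that $K$ is not violated. Otherwise (a) gives $\mathrm{mst}(H)-\mathrm{mst}(H\cup K)=\Delta_H(K)-\ell(K)$.

For (c), walk through $K$, using the edges of a most expensive leaf-to-leaf path once and all other edges twice. Shortcut the walk to a path $F\subseteq G[R]\subseteq H$ on $R_K$, and apply (2). ∎

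By (b), a violated $K$ is new and has $\Delta_H(K)>\ell(K)\ge0$. Hence the algorithm terminates, and all prices are well defined and lie in $[0,1)$.

### Stopping at a random price

For $\theta\in(0,1)$, run the algorithm until it terminates or is about to add a component of price greater than $\theta$. Let $s_\theta$ be the saving function at that moment.

**Lemma 2.** *We have*

$$\mathrm{alg}\le\int_0^1 s_\theta(R)\,d\theta,
\qquad\text{and}\qquad
s_\theta(K)\le c(K)-\ell(K)+\frac{\ell(K)}{\theta}\quad\text{for all }K\in\mathcal K .$$

*Proof.* Suppose that step $j$ of the complete run adds $K_j$ at price $f_j$ and lowers the saving of $R$ by $\Delta_j>0$. Let $H$ be the final graph. A step with $f_j>\theta$ has not been performed when we stop, so

$$s_\theta(R)\ge s_H(R)+\sum_{j:\,f_j>\theta}\Delta_j .$$

Integrate over $\theta$. Step $j$ contributes $f_j\Delta_j=\ell(K_j)$. The initial edges have no loss, so by Lemma 1(a) the right side integrates to $\mathrm{mst}(H)=\mathrm{alg}$.

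The second inequality is clear if $K$ is not violated when we stop, because $\theta<1$. If $K$ is violated, then its price exceeds $\theta$, since the least price does. Thus $\Delta(K)<\ell(K)/\theta$ at that moment, and Lemma 1(b) applies. ∎

### The loss of a tree

Put $\beta_b=\min\{b+1,4\}/b$, which decreases with $b$.

**Lemma 3.** *Every $K\in\mathcal K$ satisfies $c(K)\ge2\ell(K)$ and $D(K)\ge\beta_b\,\ell(K)$.*

*Proof.* Root $K$ at a leaf. Each Steiner vertex has at least two child edges, and we let it pick the cheapest. The picked edges join every Steiner vertex to a leaf and cost at most $c(K)/2$.

For the second bound, let $K$ have $m$ Steiner vertices. We may assume $m\ge1$. Put $k=\min\{m,3\}$ and $D=D(K)$. A minimum spanning tree of $K/R_K$ has $m$ edges. Contract the $m-k$ cheapest of them in $K$, and call a merged vertex a terminal if it contains one.

The resulting tree $K'$ has exactly $k$ Steiner vertices. Its leaves are terminals, and its paths cost at most $D$. The remaining $k$ edges of the spanning tree form a minimum spanning tree of $K'/R_{K'}$, so $\ell(K')\ge\frac km\ell(K)$. We claim that $\ell(K')\le\frac{k}{k+1}D$.

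- Suppose the $k$ Steiner vertices lie on one path. Extend it to a leaf at each end. They cut it into $k+1$ pieces. Omit the most expensive piece. The rest joins each Steiner vertex to a terminal and costs at most $\frac k{k+1}D$.
- Otherwise $k=3$, and the Steiner vertices lie in three different branches at a fourth vertex $z$, which must be a terminal. Take three paths from $z$ to leaves, one through each Steiner vertex. Any two of them form a path, so their total cost is at most $\frac32D$. Joining each Steiner vertex to the nearer end of its path costs at most $\frac34D$ in total.

Hence $D\ge\frac{k+1}{m}\ell(K)=\beta_m\ell(K)\ge\beta_b\ell(K)$. ∎

### Conclusion

Fix $H$ and a time $t$, and add the members of $\mathcal K^*$ to the clusters one by one. Adding $K$ lowers the number of clusters that meet $R$ by at most $n_t(R_K)-1$, and in the end only one remains. So $n_t(R)-1\le\sum_{K\in\mathcal K^*}(n_t(R_K)-1)$. Integrating over $t$ gives

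$$s_H(R)\le\sum_{K\in\mathcal K^*}s_H(K).\tag{3}$$

By Lemma 2,

$$\mathrm{alg}\le\sum_{K\in\mathcal K^*}\int_0^1s_\theta(K)\,d\theta.\tag{4}$$

It remains to bound one term. Fix $K\in\mathcal K$, with cost $c$ and loss $\ell$, and choose any $\beta\le\beta_b$ and $\alpha\in(0,1)$. Use Lemmas 1(c) and 3 for $\theta\le\alpha$, and Lemma 2 for $\theta>\alpha$:

$$\int_0^1s_\theta(K)\,d\theta\;\le\;\alpha(2c-\beta\ell)+\int_\alpha^1\Bigl(c-\ell+\frac\ell\theta\Bigr)d\theta\;=\;(1+\alpha)c+\gamma\ell,\tag{5}$$

where $\gamma=\ln(1/\alpha)-1-(\beta-1)\alpha$. Now substitute.

- **$b=1$.** Take $\beta=2$ and $\alpha=0.279$. Since $\ln(1/\alpha)<1.277$, we have $\gamma<0$. So (5) is at most $1.279\,c$.
- **$b\in\{2,3,4\}$.** Take $\beta=1$ and $\alpha=1/e$. Then $\gamma=0$, so (5) is at most $(1+1/e)c$.
- **$b\ge5$.** Take $\beta=2/b$ and $\alpha=1/(3-\beta)$. Since $\beta\le0.6$, we have $\gamma=\ln(3-\beta)-2\alpha\ge\ln2.4-\frac56>0$. Using $\ell\le c/2$, we bound (5) by $(1+\alpha+\gamma/2)c=\bigl(1+\frac12\ln(3-\beta)\bigr)c$.

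Summing over $\mathcal K^*$ in (4) proves Theorem 1. ∎

## 4. Proof of Theorem 2

For a partition $\pi$ of $R$ into $|\pi|$ parts, let $\pi(K)$ be the number of parts that meet $K$. The partition LP, called $(\mathrm P^\emptyset_{ST})$ in [KPT], is

$$\mathrm{lp}_r=\min\Bigl\{\sum_{K\in\mathcal K}c(K)x_K\;:\;x\ge0,\ \ \sum_{K\in\mathcal K}(\pi(K)-1)x_K\ge|\pi|-1\ \text{ for all }\pi\Bigr\}.$$

Let $x$ be optimal. Apply its constraint to the partition of $R$ by the clusters at time $t$, and integrate over $t$. This gives $s_H(R)\le\sum_Kx_Ks_H(K)$ in place of (3). Hence

$$\mathrm{alg}\le\sum_{K\in\mathcal K}x_K\int_0^1s_\theta(K)\,d\theta,$$

and it suffices to bound (5) by $\rho_b\,c$. Take $\beta=\beta_b$.

The cases $b=1$ and $b=4$ were done above. For $b\ge7$ we have $\beta=4/b\le0.6$, so the third substitution above applies unchanged. In the remaining cases take $\alpha=\rho_b-1$. Then $\gamma<0$, as the table shows.

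| $b$ | $\beta$ | $\alpha$ | $\ln(1/\alpha)$ | $1+(\beta-1)\alpha$ |
|---|---|---|---|---|
| 2 | 3/2 | 0.315 | 1.1551… | 1.1575 |
| 3 | 4/3 | 0.330 | 1.1086… | 1.1100 |
| 5 | 4/5 | 0.399 | 0.9187… | 0.9202 |
| 6 | 2/3 | 0.424 | 0.8580… | 0.8586… |

This proves Theorem 2. ∎

## 5. Remarks

**Integrality gap.** After repeatedly deleting Steiner leaves, the output splits into full components with at most $r$ terminals each. Therefore $\mathrm{opt}_r\le\mathrm{alg}\le\rho_b\,\mathrm{lp}_r$. Since $\rho_b<\frac{2b+1}{b+1}$ for all $b$, this also gives the upper bound in [KPT, Theorem 2], which has a separate proof there.

**Sharpness of Lemma 3.** Take a star on $b$ Steiner vertices, attach three terminals to each of them, and give all edges unit cost. This tree has loss $b$ and diameter $\min\{b+1,4\}$, so $\beta_b$ is the best constant for such trees. We do not claim that the ratios $\rho_b$ are tight.

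**Greedy and rounding.** The authors of [CKP2] ask why their rounding algorithm and the greedy algorithm lead to the same constants. Their bound for sampling each component $\lambda x_K$ times in expectation is the $x$-weighted sum of the right side of (5), with $\alpha=e^{-\lambda}$ and with $\beta=0$ (or $\beta=2$ when $b=1$). Our proof shows that one greedy run meets this bound for every $\lambda>0$ at once.
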